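\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Look}{\mathsf{Lookup}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Pred}{\mathsf{Pred}}

\title{Lower Bounds and Unbounded Speedups in the\\ General Quantum Cell-Probe Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies static data structures whose memory can be probed in arbitrary superposition. Sen and Venkatesh introduced this model in 2001. They proved lower bounds for its \emph{address-only} restriction and asked for non-trivial lower bounds without the restriction. We give such bounds by lifting approximate degree to quantum cell-probe complexity. For polynomial space and polynomially long words, this determines the cost of evaluating any symmetric function of $k$ table look-ups; in particular, lopsided set disjointness takes $\Theta(\sqrt k)$ probes. Furthermore, we show that the restriction loses an unbounded factor. For every $r$, decision trees of depth $r$ over a large alphabet can be stored in quasi-polynomial space and evaluated with \emph{one} quantum probe, whereas address-only and classical schemes need $r+1$ probes even with much more space. For predecessor search in sets of branching depth $r$, the same construction gives $3$ probes against at least $r+1$. Hence lower bounds proved by round elimination can fail for general quantum probes.
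\end{abstract}

\section{Introduction}

The cell-probe model of Yao \cite{Yao81} is the standard setting for lower bounds on data structures. The data is stored in a table, and a query algorithm pays only for the cells that it reads. Most lower bounds for polynomial space come from asymmetric communication complexity \cite{MNSW98}: the query algorithm sends a short address, and the memory replies with a long word. One may then bound either the total length of the addresses, as for lopsided set disjointness and near neighbor search \cite{AIP06,Pat11}, or the number of rounds, as for predecessor search \cite{MNSW98,SV08}. \emph{Which of these bounds survive when the table can be probed in superposition?}

Sen and Venkatesh \cite{SV01,SV08} introduced the following model to study this question. A static problem is a function $F(x,y)$ of a query $x$ and data $y$, both from finite sets. It is \emph{total} if it is defined on all pairs.

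\begin{definition}[Quantum cell-probe schemes \cite{SV01}]\label{def:model}
An $(S,w,t)$ scheme for $F$ stores $y$ as a classical table $T_y:[S]\to\B^w$. On query $x$, it applies $U_0,O,U_1,\dots,O,U_t$ to a fixed state and measures. The unitaries $U_j$ may depend on $x$ but not on $y$. The probe $O$ acts on an address register and a data register by
\[
O\ket{a}\ket{z}=\ket{a}\ket{z\oplus T_y(a)}.
\]
Whenever $F(x,y)$ is defined, the output must equal it with probability at least $2/3$. The scheme is \emph{address-only} if, before each probe, the data register is in a pure state that depends only on the number of the probe.
\end{definition}

Address-only schemes include all classical randomized schemes as well as Grover search. For them the communication game remains asymmetric, since the memory can prepare the data register itself. In this way Sen and Venkatesh extended the predecessor lower bound of Beame and Fich \cite{BF02} to address-only schemes. For a general scheme, the data register has to be sent together with the address. If a query fits in a word, as is usually assumed, one such message can carry the whole query, and the communication game yields nothing. They therefore left the following problem open.

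\begin{problem}[\cite{SV08}, concluding section]\label{prob:lower}
Prove non-trivial lower bounds for static data structure problems against general quantum query schemes.
\end{problem}

One could hope to solve it by simulating general probes with address-only ones. This would also remove the restriction from their predecessor bound. So we ask a second question.

\begin{problem}\label{prob:sim}
Can a general probe always be replaced by a bounded number of address-only probes, with the same word size and polynomially more space?
\end{problem}

\subsection{Our Contribution}

We solve Problem~\ref{prob:lower} and answer Problem~\ref{prob:sim} negatively. The lower bounds concern the following family.

\begin{definition}[Look-up problems]\label{def:look}
Let $f:\B^k\to\{0,1,*\}$. In $\Look_{f,q}$, the data consists of functions $y_1,\dots,y_k:[q]\to\B$, a query is $x\in[q]^k$, and the answer is $f(y_1(x_1),\dots,y_k(x_k))$.
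\end{definition}

For $f=\mathrm{OR}$ this is lopsided set disjointness with one query element in each block. Let $\adeg(f)$ denote the approximate degree of $f$.

\begin{theorem}\label{th:lift}
Fix $\gamma>0$, let $q$ be sufficiently large, and suppose $k^3w\le q^{1-\gamma}$. For every (total or partial) $f:\B^k\to\{0,1,*\}$, every $(S,w,t)$ scheme for $\Look_{f,q}$ satisfies
\[
t\log S\ \ge\ \frac{\gamma}{44}\,\adeg(f)\log q .
\]
\end{theorem}

The word size enters only through the hypothesis, and it may be far larger than the query length $k\log q$. For a non-constant total symmetric $f$, let $\Gamma(f)$ be the minimum of $|2i-k+1|$ over all $i$ such that $f$ differs on Hamming weights $i$ and $i+1$.

\begin{corollary}\label{cor:sym}
Under the hypothesis of Theorem~\ref{th:lift}, the least number of probes for $\Look_{f,q}$ is
\begin{enumerate}
\item $\Theta\big(\sqrt{k(k-\Gamma(f))}\big)$ if $f$ is non-constant, total and symmetric, and $kq\le S\le q^{O(1)}$. This is $\Theta(\sqrt k)$ for lopsided set disjointness.
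\item $\Theta(k\log q/\log S)$ if $f$ is parity and $q^2\le S\le q^k$.
\end{enumerate}
\end{corollary}

In the $(1+\epsilon)$-near neighbor problem, the data is a radius $R$ and a set of at most $n$ points in the $d$-dimensional Hamming cube. Given a query point, one must decide whether some data point is within distance $R$ or all are farther than $(1+\epsilon)R$.

\begin{corollary}\label{cor:ann}
There is a constant $C$ such that the following holds for large $n$. If $n^{-1/20}\le\epsilon\le1/4$, $d\ge C\epsilon^{-2}\log n$ and $w\le\sqrt n$, then every $(S,w,t)$ scheme for the $(1+\epsilon)$-near neighbor problem has $S\ge n^{\Omega(1/(\epsilon t))}$.
\end{corollary}

We next turn to problems whose hardness comes from the number of rounds. Let $\Sigma=\B^N$ be an ordered alphabet of size $q=2^N$.

\begin{definition}[Decision tree evaluation]\label{def:tree}
In $\Tree_{N,K,r}$, the data assigns a label $\lambda(\nu)\in[K]$ to each $\nu\in\Sigma^m$ with $0\le m<r$, and a bit $\lambda(\nu)$ to each $\nu\in\Sigma^r$. A query $x\in\Sigma^K$ determines a \emph{path} $\beta\in\Sigma^r$ by $\beta_s=x_{\lambda(\beta_{<s})}$. The answer is $\lambda(\beta)$.
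\end{definition}

\begin{definition}[Predecessor search at bounded depth]\label{def:pred}
A singleton $Y\subseteq\Sigma^K$ has \emph{branching depth} $0$. If $|Y|\ge2$, partition $Y$ by the symbol at the first position where its elements do not all agree. The branching depth of $Y$ is one more than the largest branching depth of a part. In $\Pred_{N,K,r}$, the data is a non-empty $Y\subseteq\Sigma^K$ of branching depth at most $r$. The answer to $x\in\Sigma^K$ is the lexicographically largest $y\in Y$ with $y\le x$, or $\bot$ if there is none.
\end{definition}

Both problems are total. The tree has $n=q^r$ leaves, and the set has at most $n$ elements.

\begin{theorem}\label{th:sep}
There is a constant $C$ such that, for all integers $r\ge1$ and $N\ge Cr^4\log^2(2r)$, the following hold for some $K$.
\begin{enumerate}
\item $\Tree_{N,K,r}$ has an $(S,w,1)$ scheme and $\Pred_{N,K,r}$ has an $(S,w,3)$ scheme, where
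\[
w=\lfloor2q^{1/4}\rfloor>KN,\qquad \log S\le\min\big\{N^{O(r^2\log(2r))},\ q^{1/(64r^2)}\big\}.
\]
\item Every address-only $(S,w,t)$ scheme for either problem with $w\le q^{1/2}$ and $\log S\le q^{1/(64r^2)}$ has $t\ge r+1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Walking down the tree takes $r+1$ classical probes, so both probe counts for $\Tree$ are exact. For fixed $r$, the space in item~1 is $2^{(\log n)^{O(1)}}$, while item~2 holds up to space $2^{n^{\Omega(1)}}$. For the smallest admissible $N$, the gap is $r=(\log n)^{1/5-o(1)}$ at space $2^{n^{o(1)}}$.
\end{remark}

Padding moves the separation to linear space and polylogarithmic words.

\begin{corollary}\label{cor:pad}
For every fixed $r$ and infinitely many $M$, there is a total Boolean problem on $\Theta(M)$ bits of data that has a one-probe scheme with $O(M)$ bits of memory and word size $(\log M)^{O(1)}$. Every address-only scheme for it with $M^{O(1)}$ cells of the same word size makes at least $r+1$ probes.
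\end{corollary}

Our predecessor scheme needs super-polynomial space and bounded branching depth. We do not decide whether the Beame--Fich bound, which is for arbitrary sets in polynomial space, holds for general schemes.

\subsection{Related Work}

Earlier quantum lower bounds restrict the word size, the storage or the probes. Radhakrishnan, Sen and Venkatesh \cite{RSV02} studied set membership with one-bit words. Sen and Venkatesh \cite{SV01} proved a bound for membership when cells may hold only stored elements and pointers. Nayebi, Aaronson, Belovs and Trevisan \cite{NABT15} considered tables that contain the raw data together with a short advice string. The address-only bounds of \cite{SV01,SV08} rest on a quantum round elimination lemma, which builds on work of Klauck, Nayak, Ta-Shma and Zuckerman \cite{KNTZ07}. We know of no earlier super-constant lower bound for general schemes with arbitrary storage, polynomial space and words as long as the query. Nor do we know of an earlier separation between general and address-only schemes.

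Our upper bound uses tools from private information retrieval. The matching vectors are those of Grolmusz \cite{Gro00}, built from the polynomials of Barrington, Beigel and Rudich \cite{BBR94}. Yekhanin \cite{Yek08} and Efremenko \cite{Efr12} used matching vectors for local decoding. Cancelling some terms by a shift of the address and the others by a linear functional of the reply is the idea behind the two-server protocol of Dvir and Gopi \cite{DG16}. Kerenidis and de Wolf \cite{KW04}, and Wehner and de Wolf \cite{WW05} for long replies, showed how one quantum query can stand in for two non-adaptive classical queries. The new point here is that one probe can stand in for many \emph{adaptive} ones.

\subsection{Proof Techniques}

\begin{enumerate}
\item \textbf{Lower bound for general schemes.} We do not pass through a protocol. The acceptance probability is a sum of $S^{2t}$ bounded terms, and each term sees only $2tw$ bits of the table. We average over a pattern matrix distribution, as in Sherstov's method \cite{She11}, to obtain a function on $\B^k$ that approximates $f$. Hypercontractivity, applied as in \cite{KKL88,GKK07}, shows that each term contributes at most $2(6tw/q)^{d/2}$ to a Fourier coefficient of degree $d$. Thus all coefficients above degree $O(t\log S/\log q)$ can be discarded.

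\item \textbf{One-probe upper bound.} The probe prepares a phase state for each level of the tree. The phase is a sum over all nodes of that level. For a node off the path, consider the first step at which it leaves the path. The matching vectors at this step ensure that its term either vanishes or is invariant under a shift determined by the path. Testing invariance under this shift, in the spirit of Simon's algorithm \cite{Sim97}, reveals the label of the node on the path. The shift is needed only at measurement time, so the levels can be decoded one after another once the probe is over.

\item \textbf{Lower bound for address-only schemes.} We apply round elimination as in \cite{MNSW98,SV08}, and check that the instances it builds have depth $r$.
\end{enumerate}

\subsection{Comparison with Previous Work}

Table~\ref{tab:cmp} compares our bounds with the classical ones. For general schemes, the simulation of \cite{SV08} only bounds $t(\log S+w)$ from below by the communication complexity of the problem. This gives $t=\Omega(1)$ in every row once a query fits in a word.

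\begin{table}[ht]
\centering
\caption{Number of probes, for the parameters of the corresponding statements.}\label{tab:cmp}
\begin{tabular}{lll}
\toprule
Problem & Classical & General quantum (this work)\\
\midrule
Lopsided disjointness, polynomial space & $\Theta(k)$ \cite{Pat11} & $\Theta(\sqrt k)$\\
$(1+\epsilon)$-near neighbor & $\Omega\big(\frac{\log n}{\epsilon^2\log S}\big)$ \cite{AIP06} & $\Omega\big(\frac{\log n}{\epsilon\log S}\big)$\\
$\Tree_{N,K,r}$ & $r+1$ & $1$\\
$\Pred_{N,K,r}$ & at least $r+1$ & at most $3$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}

Section~\ref{sec:pre} collects the known facts that we use. Section~\ref{sec:lower} proves Theorem~\ref{th:lift} and its corollaries. Section~\ref{sec:sep} proves Theorem~\ref{th:sep} and Corollary~\ref{cor:pad}. Section~\ref{sec:con} lists open problems. The appendices prove two known tools in the forms that we need.

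\section{Preliminaries}\label{sec:pre}

Logarithms are to base $2$, and $H$ is the binary entropy function. We always assume $S\ge2$. In all lower bounds we allow the storage and query algorithms to share a random string. Our upper bounds do not use one.

\subsection{Polynomials and Fourier Analysis}

For $z\in\B^k$ and $I\subseteq[k]$, let $\chi_I(z)=(-1)^{\sum_{i\in I}z_i}$, and let $\hat g(I)=\E_z[g(z)\chi_I(z)]$. The \emph{approximate degree} $\adeg(f)$ is the least degree of a real polynomial that is within $2/5$ of $f$ wherever $f$ is defined and takes values in $[-2/5,7/5]$ on all of $\B^k$. Any other error constant in $(0,1/2)$ changes it by at most a constant factor.

\begin{fact}[Hypercontractivity \cite{Bon70}]\label{fact:hyper}
For every real function $g$ on a Boolean cube and $0<\delta\le1$,
\[
\sum_J\delta^{|J|}\hat g(J)^2\le\big(\E|g|^{1+\delta}\big)^{2/(1+\delta)}.
\]
\end{fact}

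\begin{fact}[\cite{Pat92,BBC01}]\label{fact:sym}
For a non-constant total symmetric $f$ on $k$ bits, both $\adeg(f)$ and the bounded-error quantum query complexity of $f$ are $\Theta\big(\sqrt{k(k-\Gamma(f))}\big)$.
\end{fact}

\subsection{Matching Vectors}

We use the construction of \cite{BBR94,Gro00} with unbalanced parameters. Appendix~\ref{app:mv} contains the proof.

\begin{fact}\label{fact:mv}
Let $c$ be a power of $3$ with $9\le c\le N$. There are $h\le N^c$, $\rho\le2^{H(2/c)N}$, and vectors $u_\alpha,v_\alpha\in\F_3^h$ and $\phi_\alpha,\psi_\alpha\in\F_2^\rho$ for $\alpha\in\Sigma$, such that
\begin{enumerate}
\item $\ip{v_\alpha}{u_\alpha}=1$ and $\ip{\phi_\alpha}{\psi_\alpha}=1$ for all $\alpha$;
\item $\ip{v_\alpha}{u_{\alpha'}}=0$ or $\ip{\phi_\alpha}{\psi_{\alpha'}}=0$ whenever $\alpha\ne\alpha'$.
\end{enumerate}
\end{fact}

\subsection{Communication Protocols}

Our protocols are quantum, may use prior entanglement, and have messages of fixed lengths. Error means worst-case error. In the game for a static problem, Alice holds the query, Bob holds the data, and Alice gives the answer.

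\begin{fact}[\cite{SV01,SV08}]\label{fact:sim}
An address-only $(S,w,t)$ scheme yields a protocol with the same error and $2t$ alternating messages, Alice first. Her messages have $\lceil\log S\rceil$ qubits and Bob's have $\lceil\log S\rceil+w$ qubits.
\end{fact}

For a total function $F$, let $F^{(k)}$ be the game in which Alice holds $x_1,\dots,x_k$, Bob holds $y$, an index $i$ and $x_1,\dots,x_{i-1}$, and the answer is $F(x_i,y)$. The next fact is the round elimination lemma of \cite{SV08}, stated for protocols with prior entanglement. Appendix~\ref{app:re} contains the proof.

\begin{fact}\label{fact:re}
Suppose $F^{(k)}$ has a protocol with error $\delta$ that begins with a message of $a\ge1$ qubits from Alice. Then $F$ has a protocol with error at most $\delta+2\sqrt{a/k}$ in which this message is omitted. The other message lengths and the player who answers are unchanged. The same holds with the roles of Alice and Bob exchanged.
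\end{fact}

\section{Lower Bounds for General Quantum Schemes}\label{sec:lower}

\subsection{Lifting Approximate Degree}

Fix an $(S,w,t)$ scheme for $\Look_{f,q}$, and let $p(x,y)$ be its probability of answering $1$. Let $m=\lfloor q/2\rfloor$ and regard $[m]\times\B$ as a subset of $[q]$. For $\omega\in\B^{[k]\times[m]}$, define data $y^\omega$ by $y_i^\omega(j,e)=\omega_{i,j}\oplus e$, with value $0$ on the remaining index if $q$ is odd. A pair $(j,e)\in[m]^k\times\B^k$ denotes the query whose $i$th coordinate is $(j_i,e_i)$. Write $\omega(j)=(\omega_{1,j_1},\dots,\omega_{k,j_k})$, and define
\begin{equation}\label{eq:pi}
\pi(z)=\E_{\omega,j}\ p\big((j,\,z\oplus\omega(j)),\ y^\omega\big),\qquad z\in\B^k,
\end{equation}
where $\omega$ and $j$ are uniform. The theorem follows from a bound on the Fourier coefficients of $\pi$.

\begin{lemma}\label{le:decay}
If $t\ge1$, then $|\hat\pi(I)|\le2S^{2t}(2tw/m)^{|I|/2}$ for every $I\subseteq[k]$.
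\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:lift}]
In every instance in \eqref{eq:pi}, the string of looked-up bits is $z$. Hence $\pi$ takes values in $[0,1]$ and is within $1/3$ of $f$ wherever $f$ is defined. If $t=0$, then $\pi$ is constant, because the query in \eqref{eq:pi} is uniform for every $z$, and so $\adeg(f)=0$. If $t>k\log q$, the claim follows from $\adeg(f)\le k$. So assume $1\le t\le k\log q$.

Let $\eta=k\sqrt{2tw/m}$. Since $m\ge q/3$, we have $\eta^2\le6q^{-\gamma}\log q$. For large $q$ this gives $\eta\le q^{-\gamma/4}\le1/2$. Let
\[
D=\left\lfloor\frac{4(2t\log S+9)}{\gamma\log q}\right\rfloor,
\]
so that $\eta^{D+1}\le2^{-9}S^{-2t}$. There are at most $k^d$ sets of size $d$, so Lemma~\ref{le:decay} gives
\[
\sum_{|I|>D}|\hat\pi(I)|\le2S^{2t}\sum_{d>D}\eta^d\le4S^{2t}\eta^{D+1}\le2^{-7}.
\]
Truncating $\pi$ at degree $D$ therefore changes each value by at most $2^{-7}$. As $1/3+2^{-7}<2/5$ and $t\log S\ge1$, we obtain $\adeg(f)\le D\le44\,t\log S/(\gamma\log q)$.
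\end{proof}

Lemma~\ref{le:decay} rests on the following two lemmas. The first decomposes the acceptance probability, and the second controls each term.

\begin{lemma}\label{le:paths}
For a scheme without shared randomness, $p(x,y)=\sum_{A\in[S]^{2t}}p_A(x,T_y(A))$, where $T_y(A)\in\B^{2tw}$ lists the cells addressed by $A$, and $|p_A|\le1$.
\end{lemma}

\begin{lemma}\label{le:level}
Let $\omega$ be uniform on a Boolean cube, and let $Z$ be a function of $\omega$ with at most $2^b$ values, where $b\ge2$. For every $d$,
\[
\E_Z\sum_{|J|=d}\E[\chi_J(\omega)\mid Z]^2\le4b^d .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:decay}]
The bound does not use correctness of the scheme and is preserved by averaging, so we may fix the shared random string. Substituting $e=z\oplus\omega(j)$ gives
\[
\hat\pi(I)=\E_{\omega,j,e}\big[p((j,e),y^\omega)\,\chi_I(e)\,\chi_I(\omega(j))\big],
\]
where $\omega,j,e$ are independent and uniform. Expand $p$ by Lemma~\ref{le:paths}. Fix $A$ and let $Z=T_{y^\omega}(A)$, which does not depend on the query. For fixed $(j,e)$, the term $p_A$ is a function of $Z$ bounded by $1$. Its contribution to $\hat\pi(I)$ is thus at most
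\[
\E_j\E_Z\big|\E[\chi_I(\omega(j))\mid Z]\big|
\]
in absolute value. Let $d=|I|$. We have $\chi_I(\omega(j))=\chi_J(\omega)$ for $J=\{(i,j_i):i\in I\}$, and $J$ is uniform over $m^d$ distinct sets of size $d$. By the Cauchy--Schwarz inequality and Lemma~\ref{le:level} with $b=2tw$, the contribution is at most $(4b^d/m^d)^{1/2}$. Summing over the $S^{2t}$ choices of $A$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:paths}]
Write $O=\sum_aO_a$, where $O_a$ projects onto address $a$ and adds $T_y(a)$ to the data register. The final state is the sum over $\mathbf a\in[S]^t$ of
\[
\ket{\xi_{\mathbf a}}=U_tO_{a_t}U_{t-1}\cdots O_{a_1}U_0\ket0 .
\]
Each vector has norm at most $1$ and depends on $y$ only through the cells $a_1,\dots,a_t$. If $P$ projects onto the answer $1$, take $p_{(\mathbf a,\mathbf a')}=\operatorname{Re}\langle\xi_{\mathbf a'}|P|\xi_{\mathbf a}\rangle$.
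\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:level}]
Let $\delta=1/b\le1/2$. Let $g$ be the indicator of an event $Z=z$ of probability $\mu_z>0$. Then $\E[\chi_J\mid Z=z]=\hat g(J)/\mu_z$, and Fact~\ref{fact:hyper} gives
\[
\sum_{|J|=d}\E[\chi_J\mid Z=z]^2\le\delta^{-d}\mu_z^{2/(1+\delta)-2}\le b^d\mu_z^{-2\delta}.
\]
By concavity, $\sum_z\mu_z^{1-2\delta}\le(2^b)^{2\delta}=4$.
\end{proof}

\subsection{Symmetric Functions and Near Neighbor Search}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Both lower bounds follow from Theorem~\ref{th:lift} and Fact~\ref{fact:sym}. For the first upper bound, store each bit $y_i(j)$ in its own cell and run the query algorithm of Fact~\ref{fact:sym} on the cells $(i,x_i)$. For the second, split $[k]$ into $\lceil k/g\rceil$ groups of size at most $g=\lfloor\log S/\log q\rfloor-1$, and tabulate the parity of each group for all values of its query coordinates. This uses at most $kq^g\le S$ cells and one probe for each group.
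\end{proof}

The next reduction is a Hamming cube version of the one in \cite{AIP06}.

\begin{proof}[Proof of Corollary~\ref{cor:ann}]
Let $k$ be the largest odd integer not exceeding $1/(16\epsilon^2)$, and let $q=\lfloor n/k\rfloor$. Then $k\le n^{1/10}$, and $k^3w\le n^{4/5}\le q^{9/10}$ for large $n$. We reduce from $\Look_{\mathrm{OR},q}$.

Use shared randomness to choose independent uniform points $g_{i,j}\in\{-1,1\}^d$ for $i\in[k]$ and $j\in[q]$. Store the points with $y_i(j)=1$. Map a query $x$ to the coordinatewise majority $g_x$ of $g_{1,x_1},\dots,g_{k,x_k}$. The expectation of $\ip{g_x}{g_{i,j}}/d$ is $0$ if $j\ne x_i$. If $j=x_i$, it is
\[
\mu=2^{-(k-1)}\binom{k-1}{(k-1)/2}\ge\frac1{\sqrt{2k}}>2\epsilon .
\]
Fix $x$. By Hoeffding's inequality, all these normalized inner products are within $\mu/4$ of their expectations, except with probability $2n\exp(-d\mu^2/32)\le1/20$. In that case, the points with $j=x_i$ are within distance $R=d(1-3\mu/4)/2$ of $g_x$. All other points are at distance at least $d(1-\mu/4)/2\ge(1+\mu/2)R>(1+\epsilon)R$.

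The majority of three independent copies of the near neighbor scheme has error at most $7/27$, and $7/27+1/20<1/3$. We obtain a $(3S,w,3t)$ scheme for $\Look_{\mathrm{OR},q}$. By Theorem~\ref{th:lift} and Fact~\ref{fact:sym}, $t\log S=\Omega(\sqrt k\log q)=\Omega(\epsilon^{-1}\log n)$.
\end{proof}

\section{Separation between General and Address-Only Schemes}\label{sec:sep}

We derive Theorem~\ref{th:sep} from three lemmas, which are proved in the three subsections below.

\begin{lemma}[Upper bound for trees]\label{le:tree}
Let $K\ge2$ and $r\ge1$, and let $h,\rho$ be as in Fact~\ref{fact:mv}. Put $L=\lceil\log K\rceil$ and $J=\lceil\log((r+1)L)\rceil$. Then $\Tree_{N,K,r}$ has an $(S,w,1)$ scheme with
\[
\log S\le2(r+1)LJh^r,\qquad w\le2(K\rho)^r.
\]
With probability at least $3/4$ it outputs both the answer and the path $\beta$.
\end{lemma}

\begin{lemma}[Upper bound for predecessor search]\label{le:pred}
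With $S,w$ as in Lemma~\ref{le:tree}, $\Pred_{N,K,r}$ has a scheme with $S+2Kq^{r+1}$ cells, word size $\max\{w,KN+1\}$ and three probes.
\end{lemma}

\begin{lemma}[Address-only lower bound]\label{le:ao}
Let $k\ge2$, $K_0=1$ and $K_j=k(1+K_{j-1})$. Let $a=\lceil\log S\rceil$, and suppose
\[
k\ge1000r^2a,\qquad q\ge1000r^2\big(a+w+\lceil\log k\rceil\big).
\]
Then neither $\Tree_{N,K_r,r}$ nor $\Pred_{N,K_r,r}$ has an address-only $(S,w,t)$ scheme with $t\le r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:sep}]
Throughout, $C$ is a sufficiently large constant. Let $k=\lfloor q^{1/(16r^2)}\rfloor\ge2$ and $K=K_r$. Then $K\le(2k)^r\le k^{2r}\le q^{1/(8r)}$. Let $c\ge9$ be the least power of $3$ with $H(2/c)\le1/(8r)$. Then $c=O(r\log(2r))$ and $c\le N$, and Fact~\ref{fact:mv} gives $h\le N^c$ and $\rho\le q^{1/(8r)}$.

For item 1, apply Lemmas~\ref{le:tree} and~\ref{le:pred}. Both $2(K\rho)^r$ and $KN+1$ are at most $2q^{1/4}$. Since $L,r\le N$, the logarithm of the space is $N^{cr+O(1)}=N^{O(r^2\log(2r))}$. The hypothesis on $N$ makes $N/\log N$ at least a large constant times $r^4\log(2r)$. Hence this quantity is also at most $2^{N/(64r^2)}$.

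For item 2, we have $a\le2q^{1/(64r^2)}$, and so
\[
\frac ka\ge\frac{q^{3/(64r^2)}}4\ge1000r^2,\qquad
\frac q{a+w+\lceil\log k\rceil}\ge\frac{\sqrt q}4\ge1000r^2 .
\]
Thus Lemma~\ref{le:ao} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pad}]
Fix $r$, let $N$ grow, and let $\log M=\lceil q^{1/(128r^2)}\rceil$. The data consists of an instance of $\Tree_{N,K,r}$ and an $M$-bit string. A query is either a query to the tree or a position of the string. For large $N$, the tree and its table from Theorem~\ref{th:sep} each have at most $M$ bits. So one probe to a memory of $O(M)$ bits suffices, with $w\le2(\log M)^{32r^2}$. If $S=M^{O(1)}$, then $\log S\le q^{1/(64r^2)}$ for large $N$, and item~2 of Theorem~\ref{th:sep} applies.
\end{proof}

\subsection{Evaluating a Decision Tree with One Probe}

Take the vectors of Fact~\ref{fact:mv}, and let $e_1,\dots,e_K$ be the standard basis of $\F_2^K$. For a node $\nu\in\Sigma^m$ with $0\le m\le r$, define
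\[
v_\nu=\bigotimes_{s=1}^mv_{\nu_s},\qquad u_\nu=\bigotimes_{s=1}^mu_{\nu_s},\qquad
\Phi_\nu=\bigotimes_{s=1}^m\big(e_{\lambda(\nu_{<s})}\otimes\phi_{\nu_s}\big).
\]
Empty products equal $1$. Thus $u_\nu,v_\nu\in\F_3^{h^m}$ do not depend on the data, while $\Phi_\nu$ does. We view $\Phi_\nu$ as an element of the $m$th summand of
\[
W=\bigoplus_{m=0}^r\F_2^{(K\rho)^m},\qquad\dim W\le2(K\rho)^r.
\]
For a query $x$, let $\Psi(x)\in W$ have $m$th component $\big(\sum_{i\in[K]}e_i\otimes\psi_{x_i}\big)^{\otimes m}$. This vector depends only on $x$, and
\begin{equation}\label{eq:A}
\ip{\Phi_\nu}{\Psi(x)}=\prod_{s=1}^m\ip{\phi_{\nu_s}}{\psi_{x_{\lambda(\nu_{<s})}}} .
\end{equation}
The scheme relies on the following property.

\begin{lemma}\label{le:isolate}
Let $\beta$ be the path of $x$, let $\tau=\beta_1\cdots\beta_m$, and let $\nu\in\Sigma^m$. If $\nu=\tau$, then $\ip{\Phi_\nu}{\Psi(x)}=1$ and $\ip{v_\nu}{u_\tau}=1$. If $\nu\ne\tau$, then $\ip{\Phi_\nu}{\Psi(x)}=0$ or $\ip{v_\nu}{u_\tau}=0$.
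\end{lemma}

\begin{proof}
We have $\ip{v_\nu}{u_\tau}=\prod_s\ip{v_{\nu_s}}{u_{\beta_s}}$. If $\nu=\tau$, every factor here and in \eqref{eq:A} equals $1$. Otherwise, let $s$ be the first index with $\nu_s\ne\beta_s$. Then $\nu_{<s}=\beta_{<s}$, so $x_{\lambda(\nu_{<s})}=\beta_s$. The $s$th factors of the two products are therefore $\ip{v_{\nu_s}}{u_{\beta_s}}$ and $\ip{\phi_{\nu_s}}{\psi_{\beta_s}}$. One of them is zero by Fact~\ref{fact:mv}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:tree}]
Encode every label, including the leaf bits, by $L$ bits $\lambda_1(\nu),\dots,\lambda_L(\nu)$. Let $\theta:\F_3\to\F_2$ be the indicator function of $0$.

\emph{The table.} An address is a tuple $\mathbf a=(a_{m,b,j})$ with $a_{m,b,j}\in\F_3^{h^m}$, where $0\le m\le r$, $b\in[L]$ and $j\in[J]$. So $\log S\le(r+1)LJh^r\log3$. The cell at this address holds
\[
T(\mathbf a)=\sum_{m,b,j}\ \sum_{\nu\in\Sigma^m}\lambda_b(\nu)\,\theta\big(\ip{v_\nu}{a_{m,b,j}}\big)\,\Phi_\nu\ \in W.
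\]

\emph{The probe.} Prepare the uniform superposition over addresses. Prepare the data register in the state proportional to $\sum_{z\in W}(-1)^{\ip z{\Psi(x)}}\ket z$. The probe leaves the data register unchanged and multiplies $\ket{\mathbf a}$ by $(-1)^{\ip{T(\mathbf a)}{\Psi(x)}}$. The exponent is a sum over $(m,b,j)$, so the address register is now in a product state. Its factor $(m,b,j)$ is
\[
\ket{\zeta_{m,b}}=3^{-h^m/2}\sum_{a\in\F_3^{h^m}}(-1)^{R_{m,b}(a)}\ket a,\qquad
R_{m,b}(a)=\sum_{\nu\in\Sigma^m}\lambda_b(\nu)\,\theta(\ip{v_\nu}a)\,\ip{\Phi_\nu}{\Psi(x)}.
\]

\emph{Reading one bit.} Suppose that $\tau=\beta_1\cdots\beta_m$ is known. By Lemma~\ref{le:isolate},
\[
R_{m,b}(a)=R'(a)+\lambda_b(\tau)\,\theta(\ip{v_\tau}a),
\]
where $R'$ collects the terms with $\nu\ne\tau$ and satisfies $R'(a+u_\tau)=R'(a)$. Let $X$ be the shift $\ket a\mapsto\ket{a+u_\tau}$. Since $X^3=I$, the operator $\Pi_\tau=(I+X+X^2)/3$ is an orthogonal projector. It depends only on $\tau$. There are two cases.
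\begin{itemize}
\item \emph{Case 1: $\lambda_b(\tau)=0$.} The state $\ket{\zeta_{m,b}}$ is fixed by $X$. The measurement $\{\Pi_\tau,I-\Pi_\tau\}$ gives the first outcome with certainty.
\item \emph{Case 2: $\lambda_b(\tau)=1$.} Since $\ip{v_\tau}{u_\tau}=1$, the function $\ip{v_\tau}{\cdot}$ takes each value once on every triple $\{a,a+u_\tau,a+2u_\tau\}$. The three signs on the triple are thus $-1,1,1$ in some order, times a common sign. Applying $\Pi_\tau$ replaces each by their average, which has absolute value $1/3$. So the first outcome has probability $1/9$.
\end{itemize}
Measure all $J$ copies of $\ket{\zeta_{m,b}}$, and declare $\lambda_b(\tau)=0$ exactly when all give the first outcome. This is wrong with probability at most $9^{-J}$.

\emph{Following the path.} For $m=0$, the node $\tau$ is the root. Once $\tau$ is known at level $m$, read all bits of $\lambda(\tau)$ from the registers of that level. If $m<r$, set $\beta_{m+1}=x_{\lambda(\tau)}$ and continue. The registers of the later levels are undisturbed, because the state is a product. If $m=r$, output $\beta$ and $\lambda(\beta)$. If an invalid label is ever decoded, output anything. A union bound over the first wrong bit gives error at most $(r+1)L\,9^{-J}\le((r+1)L)^{-2}\le1/4$.
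\end{proof}

\subsection{Predecessor Search with Three Probes}

We use the classical technique of blind search in a compacted trie; see \cite{AFK84}.

\begin{proof}[Proof of Lemma~\ref{le:pred}]
We attach a non-empty set $Y_\nu\subseteq Y$ to each node, starting with $Y$ at the root. If $|Y_\nu|\ge2$, let $\lambda(\nu)$ be the first position where the elements of $Y_\nu$ do not all agree. Let $Y_{\nu\alpha}$ be the part of $Y_\nu$ with symbol $\alpha$ at this position, or an arbitrary non-empty part if that part is empty. If $|Y_\nu|=1$, let $\lambda(\nu)=1$ and $Y_{\nu\alpha}=Y_\nu$. By the bound on the branching depth, each leaf $\nu$ carries a single key $y_\nu$. The leaf bits are irrelevant.

We claim that every set on the path $\beta$ of $x$ contains a key whose common prefix with $x$ is longest among all keys of $Y$. This holds at the root. Consider a node $\nu$ on the path with $|Y_\nu|\ge2$, and let $i=\lambda(\nu)$. The keys of $Y_\nu$ share their first $i-1$ symbols. If $x$ does not share these symbols, or if no key of $Y_\nu$ has $x_i$ at position $i$, then all keys of $Y_\nu$ are equally good. Otherwise, the best keys of $Y_\nu$ have $x_i$ at position $i$. In both cases the claim passes to the child.

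The first probe finds $\beta$ by Lemma~\ref{le:tree}. The second reads $y_\beta$ from a table of $q^r$ cells. If $y_\beta=x$, the answer is $x$. Otherwise, let $i$ be the first position where they differ. By the claim, no key begins with $x_1\cdots x_i$. Hence this prefix determines how $x$ compares with every key. For fixed $Y$, the prefix is in turn determined by $(\beta,i,x_i)$. The third probe reads the answer from a table of $q^r\cdot K\cdot q$ cells indexed by such triples.
\end{proof}

\subsection{Lower Bound for Address-Only Schemes}

\begin{proof}[Proof of Lemma~\ref{le:ao}]
Let $G_j$ denote $\Tree_{N,K_j,j}$ for all $j$, or $\Pred_{N,K_j,j}$ for all $j$. Call a protocol a \emph{$j$-protocol} if it has $2j$ alternating messages, Alice first, with $a$ qubits from Alice and $a+w$ qubits from Bob each time. By Fact~\ref{fact:sim}, a scheme with $t\le r$ gives an $r$-protocol for $G_r$ with error $1/3$. We show that a $j$-protocol for $G_j$ gives a $(j-1)$-protocol for $G_{j-1}$ whose error is larger by at most $4/(r\sqrt{1000})$.

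Let $F$ be the following game. Bob holds an instance $D_\alpha$ of $G_{j-1}$ for each $\alpha\in\Sigma$. Alice holds $\xi=(\alpha,x')\in\Sigma^{1+K_{j-1}}$. The answer is $G_{j-1}(x',D_\alpha)$. We first solve $F^{(k)}$ using the protocol for $G_j$. Alice concatenates her inputs $\xi_l=(\alpha_l,x'_l)$ into a query $\xi_1\cdots\xi_k\in\Sigma^{K_j}$. Bob knows $i$ and $\xi_1,\dots,\xi_{i-1}$, and builds his data as follows.
\begin{itemize}
\item \emph{Case 1: trees.} The root is labeled by the position of $\alpha_i$ in the query. Its child $\alpha$ is the root of $D_\alpha$, with internal labels shifted to the positions of $x'_i$. The answer to $G_j$ is the required answer.
\item \emph{Case 2: predecessor search.} Bob takes
\[
Y=\{\xi_1\cdots\xi_{i-1}\,\alpha\,y\,0\cdots0:\ \alpha\in\Sigma,\ y\in D_\alpha\},
\]
where $0$ is the least symbol. This set has branching depth at most $j$. A key is at most the query exactly when $\alpha y\le\xi_i$. If the predecessor of the query exists and has $\alpha=\alpha_i$, its part $y$ is the required answer. Otherwise the required answer is $\bot$.
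\end{itemize}
Bob appends $i$ to his first message, so that Alice can extract the answer.

Apply Fact~\ref{fact:re} to Alice's first message. We get a protocol for $F$ that begins with a message of $a+w+\lceil\log k\rceil$ qubits from Bob. The game $F$ is $G_{j-1}^{(q)}$ with the roles exchanged, except that Alice is not given the instances before $D_\alpha$. She can ignore them if they are given, so Fact~\ref{fact:re} applies again. The result is a $(j-1)$-protocol for $G_{j-1}$. By the hypotheses, each application adds at most $2/(r\sqrt{1000})$ to the error.

After $r$ steps, $G_0$ has a protocol with no messages and error at most $1/3+4/\sqrt{1000}<1/2$. Without messages, the distribution of Alice's answer does not depend on Bob's input. For trees, she must output Bob's leaf bit. For predecessor search with the largest symbol as the query, she must output Bob's only key. In both cases the error is at least $1/2$, a contradiction.
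\end{proof}

\section{Conclusion}\label{sec:con}

The two classical routes to cell-probe lower bounds fare differently against general quantum probes. Bounds on the total length of the addresses have a quantum counterpart in approximate degree, which is tight for symmetric functions in polynomial space. Bounds on the number of rounds can fail by an unbounded factor. The following questions remain.
\begin{itemize}
\item \emph{Predecessor search in polynomial space.} Does the Beame--Fich bound hold for general schemes? By Theorem~\ref{th:sep}, a proof cannot apply to all the instances and parameters that round elimination covers.
\item \emph{Less space for one probe.} For fixed $r$, can $\Tree_{N,K,r}$ with the parameters of Theorem~\ref{th:sep} be solved with one probe and $n^{O(1)}$ cells?
\item \emph{Near neighbor search.} For a constant number of probes, is the exponent of the space $\Theta(1/\epsilon)$, $\Theta(1/\epsilon^2)$, or in between?
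\end{itemize}

\appendix

\section{Matching Vectors}\label{app:mv}

\begin{proof}[Proof of Fact~\ref{fact:mv}]
Let $\Delta$ be the Hamming distance between $\alpha,\alpha'\in\B^N$. For a prime $p$, Lucas' theorem says that $\binom\Delta{p^s}$ is congruent modulo $p$ to the $s$th base-$p$ digit of $\Delta$. Hence, over $\F_p$,
\[
\prod_{s=0}^{e-1}\left(1-\binom\Delta{p^s}^{p-1}\right)=
\begin{cases}1&\text{if }p^e\mid\Delta,\\0&\text{otherwise.}\end{cases}
\]
The number $\binom\Delta j$ is the $j$th elementary symmetric polynomial of the bits $\alpha_i\oplus\alpha'_i$. For fixed $\alpha$, these bits are affine functions of $\alpha'$. So the product is a multilinear polynomial in $\alpha'$ of degree at most $p^e-1$. It is therefore the inner product of a coefficient vector depending on $\alpha$ with the vector of all monomials in $\alpha'$ of degree less than $p^e$.

Taking $p^e=c$ defines $v_\alpha$ and $u_{\alpha'}$, of dimension $\sum_{j<c}\binom Nj\le N^c$. Let $d$ be the least power of $2$ greater than $N/c$, so that $d\le2N/c$. Taking $p^e=d$ defines $\phi_\alpha$ and $\psi_{\alpha'}$, of dimension at most $\sum_{j\le2N/c}\binom Nj\le2^{H(2/c)N}$. Both inner products are $1$ when $\Delta=0$. If both are non-zero, then $cd$ divides $\Delta$. Since $\Delta\le N<cd$, this forces $\alpha=\alpha'$.
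\end{proof}

\section{Round Elimination with Prior Entanglement}\label{app:re}

\begin{proof}[Proof of Fact~\ref{fact:re}]
The argument follows \cite{KNTZ07,SV08}. We may assume that the shared state is pure, that Alice's first step is a unitary controlled by her input, and that Bob does nothing before the first message arrives.

Fix a distribution $\mu$ on pairs $(x,y)$. Draw $X_1,\dots,X_k$ independently from its first marginal. Let $Q$ consist of Bob's part of the shared state and the first message. His part of the shared state is independent of Alice's input, so $I(X_1\cdots X_k;Q)\le2a$. By the chain rule, $I(X_i;Q\mid X_{<i})\le2a/k$ for some $i$.

For values $z$ of $X_{<i}$ and $x$ of $X_i$, let $\ket{\Omega_{z,x}}$ be the joint state after the first message. Here Alice holds $X_{>i}$ in superposition together with a copy that she never touches, so the state is pure. Let $\sigma_{z,x}$ be its marginal on $Q$, and let $\sigma_z=\E_x\sigma_{z,x}$. In terms of relative entropy, $\E_{z,x}D(\sigma_{z,x}\|\sigma_z)\le2a/k$.

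In the new protocol, the players share a random $z$ and a purification of $\sigma_z$ in which Bob holds $Q$. Let $\mathcal F=\|\sqrt{\sigma_{z,x}}\sqrt{\sigma_z}\|_1$. By Uhlmann's theorem, Alice on input $x$ can act locally to produce a state whose overlap with $\ket{\Omega_{z,x}}$ is $\mathcal F$. The trace distance between the two states is $\sqrt{1-\mathcal F^2}$. The standard inequality $D(\sigma_{z,x}\|\sigma_z)\ge-\log\mathcal F^2\ge1-\mathcal F^2$ and concavity show that this distance is at most $\sqrt{2a/k}$ on average.

The players then run the rest of the old protocol, with Bob using $(y,i,z)$. Started from $\ket{\Omega_{z,x}}$, this is a mixture of runs on valid inputs with answer $F(x,y)$, and so has error at most $\delta$. The new protocol therefore has error at most $\delta+\sqrt{2a/k}$ under $\mu$. Protocols with given message lengths can be mixed using shared randomness. By the minimax theorem, there is one whose worst-case error is at most $\delta+2\sqrt{a/k}$. The argument does not depend on which player answers, so it also applies with the roles exchanged.
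\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK84} M.~Ajtai, M.~Fredman and J.~Koml\'os. Hash functions for priority queues. \emph{Information and Control}, 63, 1984.

\bibitem{AIP06} A.~Andoni, P.~Indyk and M.~P\u{a}tra\c{s}cu. On the optimality of the dimensionality reduction method. In \emph{FOCS}, 2006.

\bibitem{BBR94} D.~A.~M.~Barrington, R.~Beigel and S.~Rudich. Representing Boolean functions as polynomials modulo composite numbers. \emph{Computational Complexity}, 4, 1994.

\bibitem{BBC01} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca and R.~de~Wolf. Quantum lower bounds by polynomials. \emph{Journal of the ACM}, 48(4), 2001.

\bibitem{BF02} P.~Beame and F.~Fich. Optimal bounds for the predecessor problem and related problems. \emph{Journal of Computer and System Sciences}, 65(1), 2002.

\bibitem{Bon70} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Annales de l'Institut Fourier}, 20, 1970.

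\bibitem{DG16} Z.~Dvir and S.~Gopi. 2-server PIR with subpolynomial communication. \emph{Journal of the ACM}, 63(4), 2016.

\bibitem{Efr12} K.~Efremenko. 3-query locally decodable codes of subexponential length. \emph{SIAM Journal on Computing}, 41, 2012.

\bibitem{GKK07} D.~Gavinsky, J.~Kempe, I.~Kerenidis, R.~Raz and R.~de~Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. In \emph{STOC}, 2007.

\bibitem{Gro00} V.~Grolmusz. Superpolynomial size set-systems with restricted intersections mod 6 and explicit Ramsey graphs. \emph{Combinatorica}, 20, 2000.

\bibitem{KKL88} J.~Kahn, G.~Kalai and N.~Linial. The influence of variables on Boolean functions. In \emph{FOCS}, 1988.

\bibitem{KW04} I.~Kerenidis and R.~de~Wolf. Exponential lower bound for 2-query locally decodable codes via a quantum argument. \emph{Journal of Computer and System Sciences}, 69, 2004.

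\bibitem{KNTZ07} H.~Klauck, A.~Nayak, A.~Ta-Shma and D.~Zuckerman. Interaction in quantum communication. \emph{IEEE Transactions on Information Theory}, 53, 2007.

\bibitem{MNSW98} P.~B.~Miltersen, N.~Nisan, S.~Safra and A.~Wigderson. On data structures and asymmetric communication complexity. \emph{Journal of Computer and System Sciences}, 57, 1998.

\bibitem{NABT15} A.~Nayebi, S.~Aaronson, A.~Belovs and L.~Trevisan. Quantum lower bound for inverting a permutation with advice. \emph{Quantum Information and Computation}, 15, 2015.

\bibitem{Pat11} M.~P\u{a}tra\c{s}cu. Unifying the landscape of cell-probe lower bounds. \emph{SIAM Journal on Computing}, 40, 2011.

\bibitem{Pat92} R.~Paturi. On the degree of polynomials that approximate symmetric Boolean functions. In \emph{STOC}, 1992.

\bibitem{RSV02} J.~Radhakrishnan, P.~Sen and S.~Venkatesh. The quantum complexity of set membership. \emph{Algorithmica}, 34, 2002.

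\bibitem{SV01} P.~Sen and S.~Venkatesh. Lower bounds in the quantum cell probe model. In \emph{ICALP}, 2001. arXiv:quant-ph/0104100.

\bibitem{SV08} P.~Sen and S.~Venkatesh. Lower bounds for predecessor searching in the cell probe model. \emph{Journal of Computer and System Sciences}, 74:364--385, 2008. arXiv:cs/0309033.

\bibitem{She11} A.~A.~Sherstov. The pattern matrix method. \emph{SIAM Journal on Computing}, 40(6), 2011.

\bibitem{Sim97} D.~R.~Simon. On the power of quantum computation. \emph{SIAM Journal on Computing}, 26, 1997.

\bibitem{WW05} S.~Wehner and R.~de~Wolf. Improved lower bounds for locally decodable codes and private information retrieval. In \emph{ICALP}, 2005.

\bibitem{Yao81} A.~C.-C.~Yao. Should tables be sorted? \emph{Journal of the ACM}, 28(3), 1981.

\bibitem{Yek08} S.~Yekhanin. Towards 3-query locally decodable codes of subexponential length. \emph{Journal of the ACM}, 55, 2008.

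\end{thebibliography}

\end{document}
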